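\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Out}{\mathrm{Out}(F_N)}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\tAT}{\widetilde{\mathcal{AT}}}
\newcommand{\tFI}{\widetilde{\mathcal{FI}}}
\newcommand{\FF}{\mathcal{FF}_N}
\newcommand{\X}{\overline{CV_N}}
\newcommand{\Ray}{\mathcal{R}_\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the identification\\ of the Poisson boundary of $\mathrm{Out}(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez identified the Poisson boundary of a nonelementary random walk on $\Out$, of finite entropy and finite first logarithmic moment, with the space of simplices of free arational trees. We give a short proof, which does not need the moment condition. Starting from known facts about arational trees, we deduce both convergence to the boundary and maximality of the boundary from one elementary inequality between length functions. Only the forward walk appears, and no strips, pivots or hyperbolic complexes are used.
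\end{abstract}

\section*{Introduction}

The group $\Out$ acts on Culler and Vogtmann's outer space $CV_N$ much as a mapping class group acts on Teichm\"uller space. Kaimanovich and Masur \cite{KM} described the asymptotic behaviour of random walks on mapping class groups in terms of foliations. Horbez \cite{Hor} did the same for $\Out$, with arational trees in place of minimal foliations. Our purpose is to give a simpler proof of his results.

Let $\mu$ be a probability measure on $\Out$. The random walk is $g_n=s_1\cdots s_n$, where $g_0=e$ and the increments $s_i$ are independent with law $\mu$. As in \cite{Hor}, we call $\mu$ \emph{nonelementary} if the group $gr(\mu)$ generated by its support has no finite orbit of conjugacy classes of proper free factors, of projective arational trees, or of nontrivial conjugacy classes of $F_N$. The arational trees in $\partial CV_N$ are partitioned into simplices. We write $\AT$ for the space of these simplices, and $\FI$ for the subspace of those made of free actions. A sequence in $\X$ \emph{converges to} a simplex if all its accumulation points lie in that simplex.

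\begin{theo}\label{convergence}
Let $\mu$ be a nonelementary probability measure on $\Out$. Almost surely, there is $\xi\in\FI$ such that $g_nT_0$ converges to $\xi$ for every $T_0\in CV_N$. The law $\nu$ of $\xi$ has no atoms, and it is the only $\mu$-stationary probability measure on $\AT$, and hence on $\FI$.
\end{theo}

The measure $\nu$ is the \emph{hitting measure}. The main theorem says that $\xi$ carries all the information about the behaviour of the walk at infinity.

\begin{theo}\label{Poisson}
Let $\mu$ be a nonelementary probability measure on $\Out$ with finite entropy. Then $(\FI,\nu)$ is the Poisson boundary of $(\Out,\mu)$.
\end{theo}

Horbez proves this under the further assumption of a finite first logarithmic moment \cite[Theorem 3.3]{Hor}. He applies Kaimanovich's strip criterion \cite{Kai} to axes joining the limits of the forward and backward walks. These axes, modelled on Hamenst\"adt's lines of minima \cite{Ham1}, are defined by the ergodic currents dual to the two limits. The construction requires Coulbois and Hilion's finiteness theorem for such currents \cite{CH}, a measurable selection theorem, and the ergodic theorem.

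A second approach goes through the free factor complex. It combines the hyperbolicity of this complex and the WPD property of fully irreducible elements \cite{BF}, the description of its boundary \cite{BR,Ham2}, and the work of Maher and Tiozzo \cite{MT1,MT2}. In that setting, Chawla, Forghani, Frisch and Tiozzo \cite{CFFT1} removed the moment condition for generating measures by means of Gou\"ezel's pivots. So for generating measures the statement of Theorem \ref{Poisson} is already known. In later work on Lie groups \cite{CFFT2}, the same authors replaced pivots by the recurrence of the bilateral walk, and noted that this would also simplify the rank one case.

Our proof needs none of these tools. To two trees $S,T$ we attach a number $\tau(S,T)\in[0,1]$, which measures how far they are from having a common short primitive element. It plays the role of $e^{-(S|T)}$, where $(S|T)$ is a Gromov product. An inequality that follows at once from the definition of $\tau$ (Lemma \ref{key}) has two consequences. First, large elements of $\Out$ contract most of $\X$, which gives Theorem \ref{convergence}. Second, if $o$ is a base tree, then the set of all $g$ with $\tau(g^{-1}o,g^{-1}\xi)>\epsilon$ is roughly isometric to a subset of the real line. The position $g_n$ lies in this set with high probability, simply because $g_n$ and $g_n^{-1}\xi$ are independent. Theorem \ref{Poisson} then follows by counting.

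The results about trees that we quote are collected in Theorems \ref{pairing}, \ref{duality} and \ref{structure}. They are deterministic, they predate \cite{Hor}, and the proof in \cite{Hor} relies on them too. No result of \cite{Hor} is used.

Several ideas are borrowed. The comparison of a pair of length functions with the word length goes back to Kapovich and Lustig \cite{KL2}. Section \ref{sec-walks} follows the scheme of Furstenberg and of \cite{KM,Hor,Hor2}, and the use of independence to bound a Gromov product is standard (see \cite{MT1}). Proposition \ref{line} is an analogue for trees of the estimate on axes in \cite[Section 3.5]{Hor} and \cite{Ham1}. Revealing a sparse set of increments in order to locate $g_n$ is the ``pin-down'' method of \cite{CFFT1,CFFT2} and of Frisch and Silva \cite{FS}. What we add is the observation that Lemma \ref{key} supplies all the geometry needed, together with a form of the pin-down argument that treats one step at a time and uses neither blocks nor recurrence.

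In the last section we translate the two theorems into statements about the free factor complex.

\section{Preliminaries on $\Out$}

We write $G=\Out$. We may assume $N\ge3$: when $N=2$, the commutator of a basis has a finite orbit, so no measure is nonelementary.

\subsection{Outer space and currents}

Let $cv_N$ be the space of free, minimal, isometric actions of $F_N$ on simplicial metric trees. We identify a tree $T$ with its translation length function $w\mapsto T(w)$ on conjugacy classes, so that $(gT)(w)=T(g^{-1}w)$ for $g\in G$. The nonzero functions in the closure of $cv_N$ form a space $\overline{cv_N}$ of actions on $\mathbb R$-trees with no global fixed point. Its projectivization $\X$ is compact and metrizable \cite{CM}, and so is $\partial CV_N=\X\smallsetminus CV_N$. We fix a basis $x_1,\dots,x_N$ of $F_N$ and let $o$ be its Cayley tree. Thus $o(w)$ is the cyclically reduced length of $w$.

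A \emph{current} is an $F_N$-invariant Radon measure on the space $\partial^2F_N$ of pairs of distinct points of $\partial F_N$. Currents form a cone $Curr_N$ whose projectivization is compact \cite{Kap}. Each nontrivial conjugacy class $w$ has a counting current $\eta_w$.

\begin{theo}[Kapovich--Lustig {\cite[Theorem A]{KL1}}]\label{pairing}
There is a continuous function $\langle\cdot,\cdot\rangle:\overline{cv_N}\times Curr_N\to\mathbb R_+$, homogeneous in each variable, such that $\langle T,\eta_w\rangle=T(w)$ for all $T$ and $w$.
\end{theo}

Let $\mathcal P$ be the $G$-invariant set of primitive conjugacy classes, and let $K$ be the closure of $\{\eta_w/o(w): w\in\mathcal P\}$. It is a closed subset of the section $\{\langle o,\cdot\rangle=1\}$ of the cone $Curr_N$, so it is compact and does not contain $0$.

\subsection{Arational trees}

The \emph{dual lamination} $L(T)\subseteq\partial^2F_N$ of a tree $T$ is the intersection, over all $\epsilon>0$, of the closures of the sets $\{(w^{-\infty},w^{+\infty}): w\neq1,\ T(w)<\epsilon\}$. A tree $T\in\partial CV_N$ is \emph{arational} if $L(T)\cap\partial^2A=\emptyset$ for every proper free factor $A$. Two arational trees are \emph{equivalent} if they have the same dual lamination. Let $\tAT$ be the set of arational trees and $\pi:\tAT\to\AT$ the quotient map. The free arational trees form a union $\tFI$ of classes, and $\FI=\pi(\tFI)$.

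\begin{theo}[Bestvina--Reynolds {\cite[Theorem 4.4]{BR}}]\label{duality}
Let $T$ be arational, let $S\in\overline{cv_N}$, and let $\eta\in K$. If $\langle S,\eta\rangle=\langle T,\eta\rangle=0$, then $S$ is arational and equivalent to $T$.
\end{theo}

\begin{theo}\label{structure}
\begin{enumerate}
\item[(a)] The map $\pi$ is closed, and $\AT$ is separable and metrizable \cite[Lemma 7.1 and Corollary 7.2]{BR}. Each class is a compact finite-dimensional simplex; in particular it has a canonical finite set of vertices (\cite[Corollary 5.4]{Gui}, see \cite[Proposition 13.5]{GH}).
\item[(b)] The set $\tAT$ is Borel. There is a $G$-equivariant Borel map from $\partial CV_N\smallsetminus\tAT$ to the set of nonempty finite sets of conjugacy classes of proper free factors (\cite{Rey}, \cite[Section 3]{Hor2}).
\item[(c)] An arational tree that is not free is dual to an arational lamination on a surface with one boundary component \cite[Theorem 1.1]{Rey}. Its elliptic elements are the conjugates of the powers of the boundary curve.
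\end{enumerate}
\end{theo}

\subsection{Transversality of two trees}

For $S,T\in\overline{cv_N}$, set
\[
\|T\|=\sup_{w\in\mathcal P}\frac{T(w)}{o(w)},\qquad
\tau(S,T)=\inf_{w\in\mathcal P}\ \frac1{o(w)}\max\Big\{\frac{S(w)}{\|S\|},\frac{T(w)}{\|T\|}\Big\}.
\]
We have $\|T\|>0$, since by Serre's lemma $F_N$ would fix a point if all $x_i$ and $x_ix_j$ $(i\ne j)$ were elliptic. The number $\tau(S,T)\in[0,1]$ depends only on the projective classes of $S$ and $T$, and $\tau(o,T)=1$ for all $T$.

\begin{lemma}\label{tau}
The function $\tau$ is continuous on $\X\times\X$. If $T$ is arational and $\tau(S,T)=0$, then $S$ is arational and equivalent to $T$.
\end{lemma}

\begin{proof}
By Theorem \ref{pairing} and the compactness of $K$, we have
\[
\|T\|=\max_{\eta\in K}\langle T,\eta\rangle,\qquad
\tau(S,T)=\min_{\eta\in K}\max\Big\{\frac{\langle S,\eta\rangle}{\|S\|},\frac{\langle T,\eta\rangle}{\|T\|}\Big\},
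\]
and both expressions are finite and continuous. The second claim is now Theorem \ref{duality}.
\end{proof}

For $g\in G$ and $T\in\X$, set
\[
\sigma(g,T)=\frac{\|gT\|}{\|T\|},\qquad \|g\|=\|go\|,\qquad |g|=\log\big(\|g\|\,\|g^{-1}\|\big).
\]
Note that $\sigma(g^{-1},gT)=1/\sigma(g,T)$ and $|g^{-1}|=|g|$.

\begin{lemma}\label{key}
For all $g\in G$ and $S,T\in\X$, we have
\begin{equation}\label{basic}
\tau(S,T)\,\|g\|\ \le\ \max\{\sigma(g,S),\sigma(g,T)\}\ \le\ \|g\|.
\end{equation}
Consequently,
\begin{gather}
\tau(g^{-1}o,T)\ \tau(go,gT)\ \le\ e^{-|g|},\label{contract}\\
|g|+\log\tau(S,T)+\log\tau(gS,gT)\ \le\ \Big|\log\frac{\sigma(g,S)}{\sigma(g,T)}\Big|\ \le\ |g|.\label{straight}
\end{gather}
\end{lemma}

\begin{proof}
Rescale so that $\|S\|=\|T\|=1$. Then $\tau(S,T)\,o\le\max\{S,T\}\le o$ as functions on $\mathcal P$. Apply $g$, divide by $o$, and take suprema over $\mathcal P$. This is \eqref{basic}.

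The upper bound in \eqref{basic}, applied to $g^{-1}$, gives $\sigma(g,T)\ge1/\|g^{-1}\|=\sigma(g,g^{-1}o)$. So the lower bound, with $S=g^{-1}o$, reads $\tau(g^{-1}o,T)\|g\|\le\sigma(g,T)$. Replacing $(g,T)$ by $(g^{-1},gT)$ gives $\tau(go,gT)\|g^{-1}\|\le1/\sigma(g,T)$. The product of these two inequalities is \eqref{contract}.

For \eqref{straight}, multiply \eqref{basic} by the same inequality for $(g^{-1},gS,gT)$. Then take logarithms, using $\max\{a,b\}\max\{1/a,1/b\}=\max\{a/b,b/a\}$.
\end{proof}

We also recall why $|\cdot|$ is proper.

\begin{lemma}\label{proper}
For every $r$, the set $\{g\in G:|g|\le r\}$ is finite.
\end{lemma}

\begin{proof}
Let $|g|\le r$, let $k=\lceil e^r\rceil$, and let $y_i$ be the image of $x_i$ under an automorphism representing $g$. As $\|g\|\ge1$, we have $\|g^{-1}\|\le k$, so $o(y_i)\le k$ and $o(y_iy_j)\le2k$ for $i\neq j$. The axes of the $y_i$ in $o$ are therefore pairwise at distance at most $k$. By the Helly property of subtrees, some vertex is within $k$ of all of them. After a conjugation this vertex is the identity, and each $y_i$ has word length at most $3k$.
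\end{proof}

\section{Random walks in $\Out$}\label{sec-walks}

From now on $\mu$ is nonelementary. In this section we prove Theorem \ref{convergence}.

\subsection{Stationary measures}

\begin{lemma}\label{stationary}
Every $\mu$-stationary probability measure on $\AT$ is nonatomic. Every $\mu$-stationary probability measure on $\partial CV_N$ is carried by $\tFI$.
\end{lemma}

\begin{proof}
If a finite stationary measure $\rho$ has atoms, then those of largest mass form a finite set. This set is $gr(\mu)$-invariant, because $\rho(x)=\sum_g\mu(g)\rho(g^{-1}x)$. Hence a finite stationary measure on a space without finite $gr(\mu)$-orbits has no atoms, and it is zero if the space is countable.

There is no finite orbit in $\AT$, since the vertices of its simplices would form a finite invariant set of arational trees. This proves the first claim. For the second, restrict the measure to $\partial CV_N\smallsetminus\tAT$ and push it forward by the map of Theorem \ref{structure}(b). The target is countable and has no finite orbit, so the restriction is zero. The same argument applies to $\tAT\smallsetminus\tFI$, with the map sending a tree to its unoriented boundary curve. This map is Borel, since each condition $T(w)=0$ is closed.
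\end{proof}

For $S\in\X$ and $\zeta\in\AT$, set $\tau(S,\zeta)=\min_{T\in\zeta}\tau(S,T)$. The sublevel sets of $\tau(S,\cdot)$ in $\AT$ are closed, because $\pi$ is a closed map.

\begin{lemma}\label{small}
If $\rho$ is a nonatomic probability measure on $\AT$, then
\[
p_\rho(\epsilon):=\sup_{S\in\X}\rho\{\zeta:\tau(S,\zeta)\le\epsilon\}
\]
tends to $0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$, $\epsilon_k\to0$ and $S_k\to S$ with $\rho\{\tau(S_k,\cdot)\le\epsilon_k\}\ge c$. By uniform continuity of $\tau$, we get $\rho\{\tau(S,\cdot)\le\delta\}\ge c$ for every $\delta>0$, and so $\rho\{\tau(S,\cdot)=0\}\ge c$. But this set has at most one point by Lemma \ref{tau}.
\end{proof}

\subsection{Convergence to $\FI$}

\begin{proof}[Proof of the convergence statement in Theorem \ref{convergence}]
By compactness there is a stationary probability measure $\tilde\nu$ on $\partial CV_N$. By Lemma \ref{stationary}, it is carried by $\tFI$, and $\nu:=\pi_*\tilde\nu$ has no atoms. For each continuous function $f$, the sequence $\int f\,d(g_n\tilde\nu)$ is a bounded martingale. So $g_n\tilde\nu$ almost surely converges weakly to a probability measure $\lambda$, and $\EE\lambda=\tilde\nu$. In particular $\lambda(\tFI)=1$ almost surely.

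The sequence $(g_n)$ almost surely takes infinitely many values. Indeed, the support of $\mu$ generates an infinite semigroup, and every finite word in the support occurs as a block of consecutive increments. Fix a sample path with all these properties.

Consider any subsequence along which $|g_n|\to\infty$ and $g_no$ converges to some $U\in\X$. By Lemma \ref{proper}, there is at least one. For each $\delta>0$, inequality \eqref{contract} and Lemma \ref{small} give, along this subsequence,
\[
\tilde\nu\{T:\tau(g_no,g_nT)\ge\delta\}\ \le\ p_\nu\big(e^{-|g_n|}/\delta\big)\ \longrightarrow\ 0.
\]
Since $\tau(g_no,\cdot)\to\tau(U,\cdot)$ uniformly, it follows that
\[
\int\tau(U,T)\,d\lambda(T)=\lim\int\tau(g_no,g_nT)\,d\tilde\nu(T)=0.
\]
By Lemma \ref{tau}, the measure $\lambda$ is carried by a single class $\xi\in\FI$, and $U\in\xi$. The class $\xi$ is determined by $\lambda$, so it does not depend on the subsequence. No element $g$ is visited infinitely often, since otherwise $\lambda=g\tilde\nu$ would give measure zero to $\xi$. Hence $|g_n|\to\infty$, and $g_no$ converges to $\xi$.

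Any $T_0\in CV_N$ is equivariantly quasi-isometric to $o$, so $\tau(\cdot,T_0)$ is bounded away from $0$. By \eqref{contract} we have $\tau(g_no,g_nT_0)\to0$, and Lemma \ref{tau} shows that $g_nT_0$ also converges to $\xi$. Finally, $\pi_*\lambda$ is the Dirac mass at $\xi$. So $\xi$ is a measurable function of the path, and its law is $\pi_*\EE\lambda=\nu$.
\end{proof}

\subsection{Uniqueness of the stationary measure}

This part of Theorem \ref{convergence} is not needed for Theorem \ref{Poisson}.

\begin{proof}[Proof of the uniqueness statement in Theorem \ref{convergence}]
Let $\rho$ be a stationary probability measure on $\AT$, and let $V\subseteq\AT$ be open. Fix a path as above with $\xi\in V$. There is $\delta>0$ such that, for all large $n$, every arational tree $T$ with $\tau(g_no,T)<\delta$ satisfies $\pi(T)\in V$. If not, Lemma \ref{tau} would give trees in $\tAT\smallsetminus\pi^{-1}(V)$ accumulating at a point of $\xi$, contradicting the continuity of $\pi$. By \eqref{contract} and Lemmas \ref{stationary} and \ref{small}, for large $n$,
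\[
g_n\rho(V)\ge1-p_\rho\big(e^{-|g_n|}/\delta\big)\longrightarrow1.
\]
As $\rho(V)=\EE[g_n\rho(V)]$, Fatou's lemma gives $\rho(V)\ge\PP(\xi\in V)=\nu(V)$. By outer regularity $\rho\ge\nu$, so $\rho=\nu$.
\end{proof}

\section{The Poisson boundary of $\Out$}

\subsection{The entropy criterion}

Let $\theta$ be the shift on the sequence of increments. A \emph{$\mu$-boundary} is given by a measurable map $\beta$ from the space of increments to a countably separated $G$-space, such that $\beta=s_1\cdot(\beta\circ\theta)$ almost surely. The target is equipped with the law of $\beta$. Iterating this relation shows that
\begin{equation}\label{independent}
g_i^{-1}\beta=\beta\circ\theta^i\ \text{ is independent of $(s_1,\dots,s_i)$ and has the same law as $\beta$.}
\end{equation}
The \emph{Poisson boundary} is the $\mu$-boundary $b$ such that every other one is almost surely a function of $b$. By Theorem \ref{convergence}, the limit $\xi$ is a $\mu$-boundary.

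We write $H$ for Shannon entropy and $I$ for mutual information. The next criterion is due to Kaimanovich \cite[Section 4]{Kai}; we include its proof for completeness.

\begin{lemma}\label{criterion}
If $H(\mu)<\infty$ and $H(g_n\mid\xi)=o(n)$, then $\xi$ is the Poisson boundary.
\end{lemma}

\begin{proof}
Let $\beta$ be a $\mu$-boundary. By \eqref{independent}, it is conditionally independent of $(s_1,\dots,s_n)$ given $g_n$, and $I(s_i;\beta\mid s_1,\dots,s_{i-1})=I(s_1;\beta)$. So the chain rule gives
\[
I(g_n;\beta)=I(s_1,\dots,s_n;\beta)=nI(s_1;\beta)<\infty.
\]
Subtract these identities for $\beta=\xi$ from those for $\beta=b$. Since $\xi$ is a function of $b$, we obtain
\[
I(g_n;b\mid\xi)=I(s_1,\dots,s_n;b\mid\xi)=nI(s_1;b\mid\xi).
\]
The first term is at most $H(g_n\mid\xi)=o(n)$, so all three vanish for every $n$. Given $\xi$, the variable $b$ is therefore independent of the whole path, and hence of itself. So $b$ is a function of $\xi$.
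\end{proof}

\subsection{Rays}

For $\zeta\in\AT$ and $0<\epsilon<1$, define the \emph{ray}
\[
\Ray(\zeta)=\{g\in G:\tau(g^{-1}o,g^{-1}\zeta)>\epsilon\}.
\]
It contains $e$, and for each $g$ the condition $g\in\Ray(\zeta)$ is Borel in $\zeta$. We need two properties of rays: the walk usually lies on the ray of its limit, and rays are roughly subsets of a line.

\begin{prop}\label{likely}
For all $i\ge0$, we have $\PP(g_i\notin\Ray(\xi))\le p_\nu(\epsilon)$.
\end{prop}

\begin{proof}
By \eqref{independent}, the class $g_i^{-1}\xi$ has law $\nu$ and is independent of the tree $g_i^{-1}o$.
\end{proof}

\begin{prop}\label{line}
Let $C=2\log(1/\epsilon)$. For every $\zeta\in\AT$ there is a function $h:G\to\mathbb R$ with $h(e)=0$ such that
\[
|g^{-1}g'|-C\ \le\ |h(g')-h(g)|\ \le\ |g^{-1}g'|\qquad\text{for all }g,g'\in\Ray(\zeta).
\]
In particular, at most $M:=\mathrm{card}\{g:|g|\le C+1\}$ elements of $\Ray(\zeta)$ have their $h$-value in any given interval of length $1$.
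\end{prop}

\begin{proof}
Choose any $T\in\zeta$, with $\|T\|=1$, and set $h(g)=\log\big(\|g^{-1}o\|/\|g^{-1}T\|\big)$. The element $k=g'^{-1}g$ sends the pair $(g^{-1}o,g^{-1}T)$ to the pair $(g'^{-1}o,g'^{-1}T)$. Both pairs have $\tau>\epsilon$, and
\[
\log\frac{\sigma(k,g^{-1}o)}{\sigma(k,g^{-1}T)}=h(g')-h(g).
\]
So the inequalities are those of \eqref{straight}. If $h(g)$ and $h(g')$ differ by at most $1$, then $|g^{-1}g'|\le C+1$, which gives the last claim. The number $M$ is finite by Lemma \ref{proper}.
\end{proof}

\subsection{Locating the walk on its ray}

\begin{proof}[Proof of Theorem \ref{Poisson}]
Fix $0<q<1/e$. Choose $\epsilon$ with $p_\nu(\epsilon)\le q/3$ and $L>0$ with $\mu\{s:|s|>L\}\le q/3$. Let $C$ and $M$ be as in Proposition \ref{line}. Call step $i$ \emph{regular} if $g_{i-1},g_i\in\Ray(\xi)$ and $|s_i|\le L$. By Proposition \ref{likely}, each step is irregular with probability at most $q$. We record the irregular steps by setting
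\[
Y_i=\begin{cases}*&\text{if step $i$ is regular,}\\ s_i&\text{otherwise.}\end{cases}
\]
Fix $n$, and let $J$ be the number of irregular steps among the first $n$. We claim that, given $\xi$ and $Y_1,\dots,Y_n$, the position $g_n$ has at most
\begin{equation}\label{count}
2^J\,M\,\big(2(L+C)n+1\big)
\end{equation}
possible values.

Let $h$ be given by Proposition \ref{line} for $\zeta=\xi$. As we are only bounding a cardinality for each value of $\xi$, the function $h$ need not depend measurably on $\xi$. Let $t\le n$ be the last regular step, or $t=0$ if there is none. The record determines $t$ and $g_t^{-1}g_n=Y_{t+1}\cdots Y_n$, so it suffices to count the values of $g_t$, which lies in $\Ray(\xi)$.

Divide the steps $1,\dots,t$ into single regular steps and maximal runs of irregular steps. A regular step changes $h$ by at most $L$. Now let $u+1,\dots,v$ be a maximal run. Step $v+1$ is regular, and either $u=0$ or step $u$ is regular. So both $g_u$ and $g_v$ lie in $\Ray(\xi)$, and $h(g_v)-h(g_u)$ is within $C$ of one of the two known numbers $\pm|Y_{u+1}\cdots Y_v|$. There are at most $J$ runs. Summing over all the pieces, we find that $h(g_t)$ is within $(L+C)n$ of one of at most $2^J$ numbers determined by the record. The last assertion of Proposition \ref{line} now gives \eqref{count}.

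It remains to bound the entropy of the record, which we do as in \cite{CFFT1}. Let $\psi(x)=-x\log x$. This function is increasing on $[0,1/e]$ and satisfies $\psi(x)\le1-x$. We have $\PP(Y_i=*)\ge1-q$, and $\PP(Y_i=s)\le\min\{q,\mu(s)\}$ for all $s\in G$. Hence
\[
H(Y_i)\ \le\ \varphi(q):=q+\sum_{s\in G}\psi\big(\min\{q,\mu(s)\}\big).
\]
Since $H(\mu)<\infty$, dominated convergence shows that $\varphi(q)\to0$ as $q\to0$. Using \eqref{count} and $\EE J\le qn$, we get
\begin{align*}
H(g_n\mid\xi)&\le\sum_{i=1}^nH(Y_i)+H(g_n\mid\xi,Y_1,\dots,Y_n)\\
&\le n\varphi(q)+nq\log2+\log\big(M(2(L+C)n+1)\big).
\end{align*}
The constants $M$, $L$ and $C$ do not depend on $n$, so $\limsup_n\frac1nH(g_n\mid\xi)\le\varphi(q)+q\log2$. Letting $q\to0$ gives $H(g_n\mid\xi)=o(n)$, and Lemma \ref{criterion} completes the proof.
\end{proof}

\section{The free factor complex}

Let $\FF$ be the complex of conjugacy classes of proper free factors of $F_N$, ordered by inclusion. It is Gromov hyperbolic \cite{BF}, and there is a coarsely equivariant projection $P:CV_N\to\FF$. Bestvina and Reynolds \cite{BR} and Hamenst\"adt \cite{Ham2} constructed an equivariant homeomorphism $\partial P:\AT\to\partial\FF$ with the following property: whenever $T_n\in CV_N$ converges to an arational tree $T$, the sequence $P(T_n)$ converges to $\partial P(\pi(T))$. With this we recover the remaining theorem of \cite{Hor}, whose convergence statement is due to Calegari and Maher \cite{CaM}.

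\begin{theo}
Let $\mu$ be a nonelementary probability measure on $\Out$. Almost surely, $g_nx$ converges to $\partial P(\xi)$ for every $x\in\FF$. The law of this limit is the only $\mu$-stationary probability measure on $\partial\FF$. If $\mu$ has finite entropy, then $\partial\FF$ with this measure is the Poisson boundary of $(\Out,\mu)$.
\end{theo}

\begin{proof}
Every subsequence of $(g_no)$ has a further subsequence converging to a tree in $\xi$, so $P(g_no)\to\partial P(\xi)$. The points $g_nx$ stay at bounded distance from $P(g_no)$, so they have the same limit. The other claims are Theorems \ref{convergence} and \ref{Poisson}, transported by $\partial P$.
\end{proof}

\end{document}
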